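\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cC}{\mathcal{C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Completeness of dressing]{\sc Completeness of dressing for the Fokas--Lenells equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
\noindent
We prove a converse of the dressing method for the Fokas--Lenells equation. A solution that approaches a periodic seed exponentially fast at two different times is a rational dressing of that seed, provided that the rate exceeds a threshold which vanishes when the spectrum is connected. The same holds for an arbitrary decaying seed if the two times are replaced by an unbounded set of times. For the zero seed we find the sharp decay condition at two times under which every solution is given by the $N$-soliton formula.
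\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the Fokas--Lenells equation
\begin{equation}\label{FL}
u_{xt}+u-i|u|^2u_x=0,
\end{equation}
an integrable relative of the nonlinear Schr\"odinger (NLS) equation which goes back to \cite{F} and describes short pulses in optical fibers \cite{Lfiber}. It is the first negative flow of the derivative NLS hierarchy. Its inverse scattering theory was developed in \cite{LF}; see \cite{CF,LCF} for recent work. We use light-cone coordinates: the function $e^{2it}u(x+t,t)$ solves the version of the equation treated in \cite{L}.

Lenells \cite{L} showed that multiplying an eigenfunction of a seed solution by a suitable rational matrix produces a new solution of (\ref{FL}), and he derived the $N$-soliton formula from the zero seed. Later work enlarged the supply of explicit solutions. It now includes bright and dark solitons in bilinear form \cite{M}, multiple-pole solutions \cite{LWZ,MY}, and solitons on elliptic backgrounds \cite{FTY}. These results lead from algebraic data to solutions. They do not say how to recognize, from the behavior of a given solution, that it arises in this way.

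Here we show that spatial localization is enough. There are three results.
\begin{enumerate}
\item Let $v$ be any solution that is periodic in $x$ up to a phase. If a solution $u$ tends to $v$ at spatial infinity and $u_x-v_x=O(e^{-\kappa|x|})$ at two different times, with $\kappa>\kappa_*$, then $u$ is a rational dressing of $v$ (Theorem \ref{main}). The number $\kappa_*$ is determined by the Floquet exponent of $v$ and is zero if the spectrum is connected. The backgrounds at $\pm\infty$ may differ, for example by a translation and a phase.
\item For an arbitrary decaying seed the same conclusion holds with any $\kappa>0$, if the two times are replaced by an unbounded set of times (Theorem \ref{main}).
\item If a nonzero decaying solution is $O(e^{-\omega(|x|)})$ at one time, where $\omega$ is a regular weight with $\int_1^\infty\omega(x)x^{-2}dx=\infty$, and decays faster than every power at another time, then it is an $N$-soliton, possibly with multiple poles (Theorem \ref{solthm}). This fails whenever the integral converges (Proposition \ref{sharp}).
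\end{enumerate}
We make no assumption on the size of $u$, on its eigenvalues, or on its spectral singularities. In particular, the finiteness of the number of poles is part of the conclusion. We know of no earlier result of this kind for (\ref{FL}).

The idea of comparing scattering data at two times comes from unique continuation for the KdV equation \cite{Z}, which was extended to finite-gap backgrounds in \cite{ET}. A two-time theorem for the Camassa--Holm equation was proved in \cite{HMPZ}. In those results the solution must equal the background, whereas here it ranges over dressings of the background. The mechanism is a pole in the $t$-part of the Lax pair that lies on the continuous spectrum. That such a pole obstructs the spatial decay of radiation is known for the sine-Gordon and Maxwell--Bloch equations on zero background \cite{KN2,LM}. To use it for seeds whose eigenfunctions are not explicit, we turn it into a commutation property (Lemma \ref{zero}).

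Section \ref{laxsec} fixes the Lax pair and the classes of seeds. Section \ref{dressingsec} constructs the dressing matrix. Solitons are characterized in Section \ref{solitonsec}, and Section \ref{radsec} shows that the decay condition is sharp.

\section{A Lax pair}\label{laxsec}
By a \emph{solution} on a time interval $\mathcal J$ we mean a function $u\in C^3(\R\times\mathcal J)$ satisfying (\ref{FL}) such that $u,u_x,u_{xx},u_{xxx}$ are bounded in $x$, locally uniformly in $t$. Decay will be transferred to derivatives by Landau's inequality $\sup|f'|^2\le4\sup|f|\sup|f''|$, valid on every half-line.

Equation (\ref{FL}) is the compatibility condition of \cite{LF,L}
\begin{equation}\label{lax}
\begin{cases}
\psi_x=X_u\psi, & X_u=-iz\sigma_3+\lambda U_x,\\
\psi_t=T_u\psi, & T_u=-\frac{i}{4z}\sigma_3+\frac{i}{2\lambda}\sigma_3U-\frac i2\sigma_3U^2,
\end{cases}
\end{equation}
where
$$z=\lambda^2,\qquad U=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix},\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
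The spectral parameter of \cite{L} is $\zeta=1/\lambda$. The matrix associated with a solution $v$ is denoted by $V$. We write $\theta=zx+t/(4z)$ and $f^*(\lambda)=\overline{f(\bar\lambda)}$. If a vector $f$ solves (\ref{lax}), then so do $\sigma_3f(-\lambda)$ and $f^\sharp=(-f_2^*,f_1^*)^T$.

Fix $t_0\in\mathcal J$. Let $\Phi_u(x,y,\lambda)$ be the solution of the $x$-part, at a given time, that equals $I$ at $x=y$. Let $\Theta_u(x,t,\lambda)$ be the solution of the $t$-part that equals $I$ at $t=t_0$. Then $\Phi_u$ is entire, while $\Theta_u$ is analytic for $\lambda\ne0$, including $\lambda=\infty$. Both have determinant one and obey
\begin{equation}\label{sym}
\sigma_3\psi(-\lambda)\sigma_3=\psi(\lambda),\qquad \psi(\lambda)^{-1}=\psi(\bar\lambda)^\dagger .
\end{equation}
In particular, they are unitary for real $\lambda$.

We call $u$ a \emph{rational dressing} of $v$ if there is a matrix $G(x,t,\lambda)$, rational in $\lambda$ and obeying (\ref{sym}), whose poles lie in a finite subset of $\C\setminus\{0\}$ independent of $(x,t)$, such that $G(x,t,0)=I$ and
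\begin{equation}\label{inter}
G_x=X_uG-GX_v,\qquad G_t=T_uG-GT_v .
\end{equation}
This is the ansatz of \cite[Section 3]{L}, with multiple poles and poles at conjugate points allowed. The terms of order $1/\lambda$ in the second equation give the reconstruction formula $u=v+\partial_\lambda G_{12}|_{\lambda=0}$.

We consider two classes of seeds. A solution $v$ is \emph{decaying} if $v\to0$ as $|x|\to\infty$, locally uniformly in $t$, and $v_x(\cdot,t)\in L^1(\R)$ for every $t$. For $\im z\ge0$ the usual Volterra equations then define the Jost solutions $j_\mp$ of the $x$-part,
$$e^{i\theta}j_-\to(1,0)^T\quad(x\to-\infty),\qquad e^{-i\theta}j_+\to(0,1)^T\quad(x\to+\infty).$$
The vectors $e^{\pm i\theta}j_\mp$ are analytic for $\im z>0$, continuous up to the boundary, and bounded by $\exp(|\lambda|\,\|v_x(\cdot,t)\|_{L^1})$. The $j_\mp$ also solve the $t$-part. Indeed, $\Theta_v\to e^{-i(t-t_0)\sigma_3/(4z)}$ as $|x|\to\infty$, so $\Theta_vj_\mp(\cdot,t_0)$ solves the $x$-part at time $t$ with the required asymptotics. For a decaying solution we set $\gamma(\lambda)=|\im z|$.

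A solution $v$ is \emph{periodic} if $v(x+L,t)=e^{i\alpha}v(x,t)$ for constants $L>0$ and $\alpha\in\R$. Its monodromy matrix
$$M(t,\lambda)=e^{-i\alpha\sigma_3/2}\Phi_v(L,0,\lambda)$$
is entire and satisfies $M_t=[T_v|_{x=0},M]$. We define $\gamma(\lambda)\ge0$ by letting $e^{L\gamma}$ be the spectral radius of $M$, which does not depend on $t$.

In both cases we call $\Sigma=\{\lambda\in\C:\gamma(\lambda)=0\}$ the spectrum. It contains $\R$. The function $\gamma$ is continuous, harmonic off $\Sigma$, and invariant under $\lambda\mapsto-\lambda$ and $\lambda\mapsto\bar\lambda$. Gronwall's inequality, or Floquet theory, gives
\begin{equation}\label{growth}
\|\Phi_v(x,y,\lambda)\|\le C(1+|x-y|)e^{\gamma(\lambda)|x-y|},
\end{equation}
locally uniformly in $\lambda$. Near each point of $\C\setminus\Sigma$, the Jost or Floquet solutions provide solutions $\varphi_\mp$ of the $x$-part, analytic in $\lambda$, with $|\varphi_\mp|\asymp e^{-\gamma|x|}$ as $x\to\mp\infty$. Since Wronskians are constant, a solution that decays at a given end is unique up to a factor. Finally, we put
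$$\kappa_*=\inf\bigl\{\kappa>0:\ \Sigma\text{ lies in one connected component of }\{2\gamma<\kappa\}\bigr\}.$$
Thus $\kappa_*=0$ if $\Sigma$ is connected, and in particular for decaying seeds.

\section{The dressing method}\label{dressingsec}
Let $u,v_-,v_+$ be solutions on $\mathcal J$ such that
\begin{equation}\label{bc}
u-v_\pm\to0\quad\text{as }x\to\pm\infty,\text{ locally uniformly in }t.
\end{equation}
Let $E$ be the set of times at which
\begin{equation}\label{exp}
u_x-v_{\pm x}=O(e^{-\kappa|x|})\quad\text{as }x\to\pm\infty
\end{equation}
for some $\kappa>0$, which may depend on the time. We assume one of the following:
\begin{itemize}
\item[(a)] $v_-$ and $v_+$ are periodic with the same function $\gamma$, and $E$ contains at least two points;
\item[(b)] $v_-=v_+$ is decaying, and $E$ is unbounded.
\end{itemize}
We also assume that (\ref{exp}) holds at $t_0$ with some $\kappa>\kappa_*$. From now on $\kappa$ denotes this rate, $\Omega=\{2\gamma<\kappa\}$, and $v=v_-$.

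We will construct a solution of (\ref{inter}) for $\lambda\in\Omega$ and continue it to the whole Riemann sphere. We begin with the two singular points of the Lax pair.

\subsection{Analysis at $\lambda=0$}
The following lemma holds for any two solutions $u$ and $v$.

\begin{lemma}\label{zero}
Fix $x$ and $t_1\ne t_0$. Let $A(t,\lambda)$ solve $A_t=T_uA-AT_v$ and be analytic in a punctured neighborhood of $\lambda=0$. Suppose that $A(t_0,\cdot)$ and $A(t_1,\cdot)$ are analytic at $0$.
\begin{itemize}
\item[(i)] For all $t$ between $t_0$ and $t_1$, $A(t,\cdot)$ is analytic at $0$, and $A(t,0)$ is diagonal and independent of $t$.
\item[(ii)] If $u=v$, any two such matrices commute.
\end{itemize}
\end{lemma}
\begin{proof}
A direct computation gives
$$T_u(I+\lambda U)-\lambda U_t=-\frac{i}{4z}(I+\lambda U)\sigma_3+O(\lambda).$$
Hence $H=(I+\lambda U)^{-1}A(I+\lambda V)$ satisfies
\begin{equation}\label{Heq}
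H_t=-\frac{i}{4z}[\sigma_3,H]+O(|\lambda|\,\|H\|).
\end{equation}
The main term acts on each entry as multiplication by a constant $c\in\{0,\pm i/(2z)\}$. We integrate each entry from the left endpoint of the time interval if $\operatorname{Re}c\le0$, and from the right endpoint otherwise. All exponential factors then have modulus at most one, so
$$\sup_t\|H\|\le C\bigl(\|H(t_0)\|+\|H(t_1)\|\bigr)+C|\lambda|\sup_t\|H\|.$$
Thus $H$ is bounded for small complex $\lambda$, and the singularity is removable. For real $\lambda\to0$, equation (\ref{Heq}) now gives
$$A(t,0)=e^{-i(t-t_0)\sigma_3/(4z)}A(t_0,0)e^{i(t-t_0)\sigma_3/(4z)}+O(\lambda).$$
The off-diagonal entries on the right have no limit unless they vanish. This proves (i).

Let $u=v$, and suppose that $A,B$ are two such matrices with $D=[A,B]\not\equiv0$. Since $\operatorname{tr}A$ is independent of $t$, we may assume that $A$ is traceless. For real $\lambda$ the norms of $A$ and $D$ are independent of $t$, and hence so are their orders of vanishing at $0$. Dividing by the corresponding powers of $\lambda$ and applying (i), we see that the leading coefficients of $A$ and $D$ are nonzero multiples of $\sigma_3$. Therefore $\operatorname{tr}(AD)\not\equiv0$. But $\operatorname{tr}(A[A,B])=0$, a contradiction.
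\end{proof}

\subsection{Analysis at $\lambda=\infty$}
Fix the time and write $q=u_x$. Following \cite{KN,PS}, we substitute $\phi=\Gamma_u\psi$ and obtain $\phi_x=(-iz\sigma_3+P_u)\phi$, where
\begin{equation}\label{gauge}
\Gamma_u=\begin{pmatrix}1&0\\ \frac i2\bar q&\lambda\end{pmatrix},\quad
P_u=\begin{pmatrix}-\frac i2|q|^2&q\\ r&\frac i2|q|^2\end{pmatrix},\quad r=\frac i2\bar q_x+\frac14|q|^2\bar q .
\end{equation}
The matrix $P_u$ is independent of $\lambda$, and $P_u$ and $\partial_xP_u$ are bounded. Let $\tilde\Phi_u(x,y)=\Gamma_u(x)\Phi_u(x,y)\Gamma_u(y)^{-1}$.

\begin{lemma}\label{infty}
Let $u$ be any solution and let $\eta>0$. For all sufficiently large $|z|$:
\begin{itemize}
\item[(i)] $\|\tilde\Phi_u(x,y)\|\le C\exp\bigl((|\im z|+C/|z|)|x-y|\bigr)$.
\item[(ii)] If $|\im z|\ge\eta$, there are nonzero solutions $\phi$ proportional to $(1,n_u(x))^T$ and to $(m_u(x),1)^T$, where $m_u,n_u=O(1/z)$ uniformly in $x$. If $\im z\ge\eta$, the first decays exponentially at $-\infty$ and the second at $+\infty$. If $\im z\le-\eta$, the ends are interchanged.
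\end{itemize}
\end{lemma}
\begin{proof}
Let $P^o$ be the off-diagonal part of $P_u$. The substitution $\phi=(I+\sigma_3P^o/(2iz))\chi$ gives $\chi_x=\bigl(-i(z+\frac12|q|^2)\sigma_3+O(1/z)\bigr)\chi$, which implies (i).

For (ii) we must solve
\begin{equation}\label{ric}
n_x=i(2z+|q|^2)n+r-qn^2,\qquad m_x=-i(2z+|q|^2)m+q-rm^2 .
\end{equation}
If $\im z\ge\eta$, we write the first equation as
$$n(x)=\int_{-\infty}^xe^{2iz(x-y)+i\int_y^x|q|^2}(r-qn^2)(y)\,dy .$$
Integration by parts shows that the term containing $r$ is $O(1/z)$ uniformly in $x$. For large $|z|$ the right-hand side is therefore a contraction on a ball of radius $C/|z|$ in $L^\infty(\R)$. The corresponding solution has $\phi_{1x}/\phi_1=-iz-\frac i2|q|^2+qn$, whose real part is at least $\eta/2$. The equation for $m$ is integrated from $+\infty$ in the same way. For $\im z\le-\eta$ the directions of integration are reversed.
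\end{proof}

Applied to $v$, the lemma shows that $\gamma\le|\im z|+C/|z|$ for large $z$ and that $\im z$ is bounded on $\Sigma$. In particular, $\kappa_*$ is always finite.

\begin{lemma}\label{top}
The set $\Omega$ is connected, and $\im z$ is unbounded on every component of $\C\setminus\Sigma$.
\end{lemma}
\begin{proof}
One component of $\Omega$ contains $\Sigma$. If there were another, the function equal to $\kappa-2\gamma$ on it and to zero elsewhere would be bounded, subharmonic and nonconstant on $\C$. This is impossible. If $\im z$ were bounded on a component of $\C\setminus\Sigma$, the function equal to $\gamma$ on that component and to zero elsewhere would give the same contradiction.
\end{proof}

\subsection{Matching the two ends}
At time $t_0$ and for $\lambda\in\Omega$, define
\begin{align}\label{Gdef}
G_\pm(x,t_0,\lambda)&=\lim_{y\to\pm\infty}\Phi_u(x,y)\Phi_{v_\pm}(y,x)\\ \nonumber
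&=I+\lambda\int_{\pm\infty}^x\Phi_u(x,y)(U-V_\pm)_y\Phi_{v_\pm}(y,x)\,dy .
\end{align}
By (\ref{exp}) and Gronwall's inequality, $\Phi_u$ obeys the bound (\ref{growth}) when $x$ and $y$ lie in a fixed half-line, with $C(1+|x-y|)$ replaced by $C_\epsilon e^{\epsilon|x-y|}$ for any $\epsilon>0$. The integral therefore converges locally uniformly on $\Omega$. It follows that $G_\pm$ is analytic on $\Omega$, has determinant one, obeys (\ref{sym}), equals $I$ at $\lambda=0$, and tends to $I$ as $x\to\pm\infty$. For $\lambda\ne0$ we extend it to all times by
\begin{equation}\label{Gt}
G_\pm(x,t,\lambda)=\Theta_u(x,t,\lambda)G_\pm(x,t_0,\lambda)\Theta_{v_\pm}(x,t,\lambda)^{-1}.
\end{equation}
By compatibility, $G_\pm$ satisfies both equations (\ref{inter}) with the seed $v_\pm$.

For every $t\in E$, the matrix $G_\pm(x,t,\cdot)$ is analytic at $0$. To see this, apply formula (\ref{Gdef}) at time $t$. It gives a solution of the first equation in (\ref{inter}) that is analytic near $\lambda=0$ and tends to $I$ as $x\to\pm\infty$. By (\ref{bc}), the matrix (\ref{Gt}) has the same limit. For real $\lambda$ the norm of their difference is independent of $x$, so the two matrices agree.

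We now return to time $t_0$. Near a point of $\C\setminus\Sigma$, let $\varphi_\mp$ be the decaying solutions for the seed $v=v_-$. By (\ref{growth}) and (\ref{exp}), the Volterra equation
$$f_-(x)=\varphi_-(x)+\lambda\int_{-\infty}^x\Phi_v(x,y)(U-V)_yf_-(y)\,dy$$
defines a solution of the $x$-part for $u$, analytic in $\lambda$, with $f_-=\varphi_-+o(|\varphi_-|)$ as $x\to-\infty$. Using $v_+$, we obtain in the same way a nonzero analytic solution $f_+$ that decays at $+\infty$. By Lemmas \ref{infty}(ii) and \ref{top}, neither $\det(\varphi_-,\varphi_+)$ nor $\det(f_-,f_+)$ vanishes identically on any component of $\C\setminus\Sigma$.

On $\Omega\setminus\Sigma$ we have $G_-\varphi_-=f_-$, since both sides decay at $-\infty$ with the same asymptotics. The next lemma says that $G_-$, although normalized at $-\infty$, also preserves decay at $+\infty$.

In case (b) we may assume that $E$ is unbounded below. Indeed, the map $u\mapsto\bar u(-x,-t)$ preserves (\ref{FL}) and sends a dressing matrix $G$ to $\sigma_2G(-x,-t,\lambda)\sigma_2$, where $\sigma_2$ is the second Pauli matrix.

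\begin{lemma}\label{match}
On $\Omega\setminus\Sigma$, the vector $G_-\varphi_+$ is a multiple of $f_+$.
\end{lemma}
\begin{proof}
It suffices to consider $x=0$. In case (a), let $M_\pm$ be the monodromy matrices of $v_\pm$. The matrices $A_\pm=G_\pm M_\pm G_\pm^{-1}$ solve $A_t=[T_u,A]$ and are analytic at $\lambda=0$ for $t\in E$. By Lemma \ref{zero}(ii) they commute near $0$, and hence on the connected set $\Omega$. Off $\Sigma$ both have simple eigenvalues. Since $f_+$ is an eigenvector of $A_+$, it is an eigenvector of $A_-$. It is therefore proportional to $G_-\varphi_-=f_-$ or to $G_-\varphi_+$. The first alternative occurs only at isolated points, so the second holds everywhere by continuity.

In case (b), translate time so that $t_0=0$. Let $j_+$ be the Jost solution of $v$. For $\lambda\in\Omega$ in the first quadrant, put
$$w=\det(G_+j_+,G_-j_+).$$
This is a Wronskian of two solutions of (\ref{lax}), so it is independent of $(x,t)$. Regard it as a function of $s=-1/z$ on a half-plane $\im s\ge R$ with $R>2/\kappa$. Evaluating at $x=0$ and $t\in E$, where $G_\pm$ are analytic at $\lambda=0$, we find that $w(s)e^{its/2}$ is bounded on this half-plane. In particular $w$ is bounded, and the Phragm\'en--Lindel\"of principle gives
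$$|w(s)|\le e^{t(\im s-R)/2}\sup_{\im s'=R}|w(s')|,\qquad t\in E.$$
Letting $t\to-\infty$, we obtain $w\equiv0$. Since $G_+j_+$ is a nonzero multiple of $f_+$, this proves the lemma in the first quadrant. The symmetries $f\mapsto\sigma_3f(-\lambda)$ and $f\mapsto f^\sharp$ commute with $G_\pm$ and give the other three quadrants.
\end{proof}

\subsection{The dressing transformation}
Write $G=G_-$, and fix $x$ and $t=t_0$. Lemma \ref{match} and $\det G=1$ imply that on $\Omega\setminus\Sigma$
\begin{equation}\label{cont}
G=\Bigl(f_-,\ \frac{\det(\varphi_-,\varphi_+)}{\det(f_-,f_+)}f_+\Bigr)\,(\varphi_-,\varphi_+)^{-1}.
\end{equation}
The right-hand side does not depend on the local normalizations of $\varphi_\mp$ and $f_+$, so it is meromorphic on all of $\C\setminus\Sigma$. Since $\Sigma\subset\Omega$, the matrix $G$ extends meromorphically to $\C$.

We claim that $\tilde G=\Gamma_uG\Gamma_v^{-1}$ is bounded for large $|z|$. Let $\eta=\kappa/8$. By (\ref{exp}) and Landau's inequality,
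\begin{equation}\label{Pdiff}
\|P_u(y)-P_v(y)\|+\|\Gamma_u(y)\Gamma_v(y)^{-1}-I\|\le Ce^{\kappa y/2},\qquad y\le x .
\end{equation}
If $|\im z|\le\eta$ and $|z|$ is large, then $\lambda\in\Omega$. In view of (\ref{Pdiff}), formula (\ref{Gdef}) becomes
$$\tilde G=I+\int_{-\infty}^x\tilde\Phi_u(x,y)(P_u-P_v)(y)\tilde\Phi_v(y,x)\,dy,$$
which is bounded by Lemma \ref{infty}(i).

If $\im z\ge\eta$ and $|z|$ is large, then (\ref{cont}) and Lemma \ref{infty}(ii) give
$$\tilde G\begin{pmatrix}1&m_v\\n_v&1\end{pmatrix}=\begin{pmatrix}1&m_u\\n_u&1\end{pmatrix}\begin{pmatrix}g_1&0\\0&g_2\end{pmatrix},\qquad g_1g_2=\frac{1-m_vn_v}{1-m_un_u}.$$
Here $g_1$ is the ratio of the first components of $f_-$ and $\varphi_-$. It tends to $1$ at $-\infty$, so
$$\log|g_1|=\operatorname{Re}\int_{-\infty}^x(u_yn_u-v_yn_v)\,dy .$$
By (\ref{ric}) and (\ref{Pdiff}), the bounded function $d=n_u-n_v$ satisfies
$$d_y=\bigl(2iz+i|u_y|^2-u_y(n_u+n_v)\bigr)d+O(e^{\kappa y/2}).$$
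The coefficient of $d$ has real part at most $-\eta$. Hence $|d(y)|\le Ce^{\kappa y/2}$ uniformly in $z$. It follows that $\log|g_1|$ is bounded, and therefore so are $g_1$, $g_2$ and $\tilde G$. For $\im z\le-\eta$ the same argument applies with the two components, and the two equations (\ref{ric}), interchanged. The claim is proved.

Thus $G=O(\lambda)$ at infinity, so $G(x,t_0,\cdot)$ is rational. Being unitary on the real axis, it is regular at $\infty$. By (\ref{Gt}), $G(x,t,\cdot)$ is meromorphic for $\lambda\neq0$ and regular at $\infty$ for every $t$. By Lemma \ref{zero}(i), it is analytic at $0$ with $G(x,t,0)=I$ whenever $t$ lies in the convex hull of $E$. Finally, if $\psi_u$ and $\psi_v$ are the solutions of the Lax pairs that equal $I$ at $(0,t_0)$, then
\begin{equation}\label{Gconst}
G(x,t,\lambda)=\psi_u(x,t,\lambda)\,G(0,t_0,\lambda)\,\psi_v(x,t,\lambda)^{-1},
\end{equation}
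so the poles and their orders do not depend on $(x,t)$. We have proved our main result.

\begin{theorem}\label{main}
Let $u,v_-,v_+$ be solutions of (\ref{FL}) satisfying (\ref{bc}), and let $E$ be the set of times at which (\ref{exp}) holds for some $\kappa>0$. Suppose that either
\begin{itemize}
\item[(a)] $v_\pm$ are periodic with the same function $\gamma$, the set $E$ contains two different times, and at one of them $\kappa>\kappa_*$; or
\item[(b)] $v_-=v_+$ is decaying and $E$ is unbounded.
\end{itemize}
Then $u$ is a rational dressing of $v_-$ for $t$ in the convex hull of $E$.
\end{theorem}

As in \cite{L}, the solution is recovered from $\psi_v$ and finitely many constants by linear algebra. By (\ref{Gconst}), the matrix $G\psi_vG(0,t_0,\lambda)^{-1}$ is analytic at the poles of $G$. Together with $G|_{\lambda=0}=I$, this is a finite linear system for the partial fraction coefficients of $G$. Its solution is unique: for a second solution $G'$, the matrix $G'G^{-1}$ has no poles and so equals $I$.

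It is necessary to allow $v_+\ne v_-$ in (a) in order to include the basic examples. Adding one pair of poles $\pm\zeta_1$, with $\zeta_1^2\notin\R$, to a periodic seed adds to it the term \cite{L}
$$\frac{(\zeta_1^2-\bar\zeta_1^2)\,y_1\bar y_2}{\zeta_1|y_1|^2+\bar\zeta_1|y_2|^2},$$
where $y$ solves the Lax pair of the seed at $\lambda=1/\bar\zeta_1$. If this point is off $\Sigma$, the direction of $y$ approaches that of a Floquet solution at each end, in general a different one. Then (\ref{exp}) holds with $\kappa=2\gamma(1/\bar\zeta_1)$ for two periodic solutions $v_\pm$ with the same $\gamma$.

For plane waves the threshold is explicit.

\begin{corollary}\label{plane}
Let $v=ae^{ikx+i(k^{-1}+a^2)t}$ with $a>0$ and $k\in\R\setminus\{0\}$, and let $v_\pm$ be constant unimodular multiples of $v$. Suppose that a solution $u$ satisfies (\ref{bc}), and satisfies (\ref{exp}) at two different times with a rate $\kappa>0$ such that
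$$\kappa^2>\Delta:=k^3a^2(2+ka^2).$$
Then $u$ is a rational dressing of $v_-$ between these times. If $-2\le ka^2<0$, every positive rate suffices.
\end{corollary}
\begin{proof}
A diagonal gauge transformation gives the $x$-part constant coefficients, and
$$\gamma=\Bigl|\im\sqrt{(z+k/2)^2+k^2a^2z}\Bigr|=\Bigl|\im\sqrt{(z-z_c)^2-\Delta/4}\Bigr|,$$
where $z_c=-(k+k^2a^2)/2$. If $\Delta\le0$, the image of $\Sigma$ in the $z$-plane is the real line together with a vertical segment through $z_c$, so $\kappa_*=0$. If $\Delta>0$, it consists of two real half-lines. In that case $2\gamma\le\sqrt\Delta$ for real $z$, and $2\gamma\ge\sqrt\Delta$ on the line $\operatorname{Re}z=z_c$, which separates the half-lines. Hence $\kappa_*=\sqrt\Delta$.
\end{proof}

\section{Solitons}\label{solitonsec}
For the zero seed the hypotheses can be weakened and the conclusion made explicit. We first write the formula of \cite{L} in a form that allows multiple poles. Formulas of this type, based on Lyapunov equations, appear in \cite{MY}.

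Let $Z$ be an $N\times N$ matrix with spectrum in the open first quadrant, and let $\be,\bg_0\in\C^N$ be cyclic vectors for $Z$. Put $\bg=\exp(2ixZ^{-2}+\frac i2tZ^2)\bg_0$. The spectra of $Z^2$ and $Z^{\dagger2}$ are disjoint, so the equation
\begin{equation}\label{syl}
Z^2K-KZ^{\dagger2}=Z\bg\bg^\dagger+\be\be^\dagger Z^\dagger
\end{equation}
has a unique solution $K(x,t)$. By an \emph{$N$-soliton} we mean a function
\begin{equation}\label{uN}
u_N(x,t)=\bg^\dagger K^{-1}\be .
\end{equation}

\begin{lemma}\label{sol}
The matrix $K$ is invertible, and $u_N$ is a solution of (\ref{FL}) on $\R^2$. It decays exponentially as $|x|\to\infty$ together with its derivatives, locally uniformly in $t$.
\end{lemma}
\begin{proof}
By cyclicity, $\bg=H\be$, where $H=\exp(2ixZ^{-2}+\frac i2tZ^2)H_0$ and $H_0$ is invertible and commutes with $Z$. Let $W=W^\dagger$ solve $Z^2W-WZ^{\dagger2}=i\be\be^\dagger$. Then
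$$iK=HZWH^\dagger+WZ^\dagger .$$
The matrix $R=ZW+WZ^\dagger$ solves $ZR-RZ^\dagger=i\be\be^\dagger$, so
$$R=\int_0^\infty e^{isZ}\be\be^\dagger e^{-isZ^\dagger}ds>0.$$
Thus $ZW$, $WZ^\dagger$ and $iK$ have positive definite Hermitian parts and are invertible. The spectrum of $Z^{-2}$ lies in the lower half-plane. Hence $H$ decays exponentially as $x\to-\infty$, and $H^{-1}$ does so as $x\to+\infty$. The decay of $u_N$ follows from
$$u_N=i\be^\dagger H^\dagger(HZWH^\dagger+WZ^\dagger)^{-1}\be=i\be^\dagger\bigl(ZW+H^{-1}WZ^\dagger(H^{-1})^\dagger\bigr)^{-1}H^{-1}\be .$$

If $Z$ has simple eigenvalues, a change of basis makes $Z$ diagonal and $\be=(1,\dots,1)^T$. Then (\ref{uN}) is the solution of \cite[Proposition 4.1]{L}, written in light-cone coordinates. Such matrices are dense, and $u_N$ depends smoothly on $(x,t,Z)$. So $u_N$ solves (\ref{FL}) in general.
\end{proof}

We call $\omega:[0,\infty)\to[0,\infty)$ a \emph{regular weight} if it is concave and, for large $x$, continuously differentiable with $x\omega'(x)$ increasing to infinity. Such a function is increasing and subadditive, and $e^{-\epsilon\omega}$ decays faster than every power for each $\epsilon>0$. Let $u$ be a decaying solution, and suppose that for some $t_0\ne t_1$
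\begin{equation}\label{twotimes}
u(x,t_0)=O(e^{-\omega(|x|)}),\qquad u(x,t_1)=O(|x|^{-n})\quad\text{for every }n,
\end{equation}
where $\omega$ is a regular weight with
\begin{equation}\label{div}
\int_1^\infty\frac{\omega(x)}{x^2}\,dx=\infty .
\end{equation}
We will derive (\ref{uN}) from these assumptions.

\subsection{Absence of reflection}
Let $j_\mp$ be the Jost solutions of $u$. For real $z\ne0$ the Wronskian $b=\det(j_-^\sharp,j_+)$ is independent of $(x,t)$. Put
$$\beta(z,t)=\lambda^{-1}e^{-it/(2z)}b(\lambda).$$
This is the Wronskian at $x=0$ of the two solutions of $\phi_x=(-iz\sigma_3+P_u)\phi$ that are asymptotic to $(0,e^{izx})^T$ at $-\infty$ and at $+\infty$, respectively.

By Landau's inequality, $P_u=O(e^{-\omega(|x|)/4})$ at time $t_0$, and $P_u$ decays faster than every power at time $t_1$. The $k$th term in the Volterra series of either solution is an integral, over a simplex, of products of entries of $P_u(y_1),\dots,P_u(y_k)$ and a factor $e^{2izs}$ with $|s|\le\sum|y_j|$. Summing the series and using subadditivity, we find that $\beta(\cdot,t_1)\in C^\infty(\R)$ and that
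$$\beta(z,t_0)=\int e^{2izs}d\nu(s),\qquad\int e^{\omega(|s|)/8}d|\nu|(s)<\infty,$$
for a complex measure $\nu$. Moreover,
$$\beta(z,t_1)=e^{i(t_0-t_1)/(2z)}\beta(z,t_0).$$
If $\beta(z,t_0)=cz^n+o(z^n)$ with $c\ne0$, then $z^{-n}\beta(z,t_1)$ would be bounded and have no limit as $z\to0$, contrary to Taylor's theorem. So all derivatives of $\beta(\cdot,t_0)$ vanish at $0$.

We also have $|\partial_z^n\beta(z,t_0)|\le C2^nM_n$, where $M_n=\sup_{s\ge s_0}s^ne^{-\omega(s)/8}$ and $s_0\geq1$ is large. The Denjoy--Carleman theorem, in Ostrowski's form \cite[Chapter IV]{Ko}, states that a function with these bounds and a zero of infinite order vanishes identically if
$$\int^\infty\log\Bigl(\sup_n\frac{\rho^n}{M_n}\Bigr)\frac{d\rho}{\rho^2}=\infty .$$
For $p=\rho\omega'(\rho)/8$ and large $\rho$, the function $s^pe^{-\omega(s)/8}$ attains its maximum over $s\ge s_0$ at $s=\rho$. Taking $n=\lfloor p\rfloor$, we get $\rho^n/M_n\ge e^{\omega(\rho)/8}/\rho$. Hence the integral diverges by (\ref{div}), and $b\equiv0$.

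\subsection{The soliton formula}
For $\im z\ge0$ let $F=(j_-,j_+)e^{i\theta\sigma_3}$ and $a=\det F$. The function $a$ is even in $\lambda$ and independent of $(x,t)$. We have $\det(j_\mp,j_\mp^\sharp)=1$, and $f(\bar\lambda)^\dagger g(\lambda)=\det(g,f^\sharp)$ for any vectors $f,g$. Thus $b\equiv0$ gives
$$F(\bar\lambda)^\dagger F(\lambda)=I,\qquad |a|=1,\qquad z\in\R .$$
By Morera's theorem, the formula $F(\lambda)=(F(\bar\lambda)^\dagger)^{-1}$ continues $F$ meromorphically to $\C$, and $F$ obeys (\ref{sym}).

At time $t_0$ we have $P_u\in L^1$. The Volterra series then shows that $\Gamma_uF\operatorname{diag}(1,\lambda^{-1})$ is bounded for $\im z\ge0$ and, by the Riemann--Lebesgue lemma, that its determinant $a$ has a limit as $z\to\infty$ in this half-plane. The limit is unimodular. Hence $a$ has finitely many zeros and $F=O(\lambda)$ at infinity. So $F(x,t_0,\cdot)$ is rational, and it is regular at $\infty$ by unitarity. The same holds at every time, because $F(x,t)=\Theta_uF(x,t_0)e^{i(t-t_0)\sigma_3/(4z)}$.

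We pass to the variable $\zeta=1/\lambda$. The Volterra equations give $F\to I$ and $\zeta F_{12}\to u$ as $\zeta\to\infty$. Write the zeros of $a$ as $\pm\bar\zeta_j$, with $\zeta_j$ in the open first quadrant. Let $n_j$ be their multiplicities and $N=\sum n_j$. If $N=0$, then $F=I$ and $u=0$. Otherwise $F$ has poles only at $\pm\zeta_j$, of order at most $n_j$, and
\begin{equation}\label{rows}
F_{21}=-aF_{12}^*,\qquad F_{22}=aF_{11}^* .
\end{equation}

Since $\det(j_-,j_+)$ vanishes to order $n_j$ at $\bar\zeta_j$, there is a function $c(\zeta)$, analytic and nonzero near these points, such that $j_-+cj_+$ vanishes there to order $n_j$. We choose $c$ at one point $(x,t)$; the Lax pair then gives the same relation at every point. With $h=e^{2i\theta}/c^*$, it reads
\begin{equation}\label{cond}
h^*F_{k1}+F_{k2}=O\bigl((\zeta-\bar\zeta_j)^{n_j}\bigr),\qquad k=1,2 .
\end{equation}
By (\ref{rows}), the case $k=2$ says that $F_{11}-hF_{12}$ is analytic at each $\zeta_j$.

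Let $Z$ have one Jordan block of size $n_j$ for each $\zeta_j$, let $\be$ be a cyclic vector, and put $\bg=h(Z)\be$. Then $\bg$ has the form required in (\ref{syl}), with the cyclic vector $\bg_0=c^*(Z)^{-1}\be$. By cyclicity, the sum of the principal parts of $F_{12}$ at the $\zeta_j$ equals $\by(\zeta-Z)^{-1}\be$ for a unique row vector $\by(x,t)$. The corresponding sum for $F_{11}$ is then $\by(\zeta-Z)^{-1}\bg$. Since $F_{11}$ is even and $F_{12}$ is odd,
$$F_{11}=1+2\by(\zeta^2-Z^2)^{-1}Z\bg,\qquad F_{12}=2\zeta\,\by(\zeta^2-Z^2)^{-1}\be,\qquad u=2\by\be .$$
Multiply the case $k=1$ of (\ref{cond}) by $\be^\dagger(\zeta-Z^\dagger)^{-1}$ and integrate over small circles around the $\bar\zeta_j$. This gives $\bg^\dagger+2\by\Lambda=0$, where
$$\Lambda=\frac1{2\pi i}\oint(\zeta^2-Z^2)^{-1}(Z\bg\bg^\dagger+\zeta\be\be^\dagger)(\zeta-Z^\dagger)^{-1}d\zeta .$$
By Cauchy's theorem, $\Lambda Z^{\dagger2}-Z^2\Lambda=Z\bg\bg^\dagger+\be\be^\dagger Z^\dagger$. Hence $\Lambda=-K$ and $2\by=\bg^\dagger K^{-1}$. We have arrived at the following characterization.

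\begin{theorem}\label{solthm}
Let $\omega$ be a regular weight satisfying (\ref{div}). If a decaying solution $u$ of (\ref{FL}) on $\mathcal J$ satisfies (\ref{twotimes}) at two different times, then either $u\equiv0$ or $u$ is an $N$-soliton (\ref{uN}) on $\R\times\mathcal J$. In particular, a nonzero decaying solution is an $N$-soliton if and only if it decays exponentially at two different times.
\end{theorem}

For example, decay like $e^{-|x|/\log|x|}$ at time $t_0$ is sufficient.

\section{Radiation}\label{radsec}
Now let $\omega$ be a regular weight with $\int_1^\infty\omega(x)x^{-2}dx<\infty$. We construct a solution that is $O(e^{-\omega(|x|)})$ at every time and is not a soliton. We dress the zero seed by a jump on $1\le z\le2$, away from the pole of the $t$-part. The estimates on the two half-lines follow the scheme of Zhou \cite{Zh}.

Let $\mathcal A$ be the Banach algebra of functions $\int e^{2izs}d\nu(s)$, $z\in\R$, with norm $\int e^{2\omega(|s|)}d|\nu|$. Let $\mathcal B$ be the space of functions $\int e^{2izs}k(s)ds$ with $k=O(e^{-2\omega(|s|)})$. By subadditivity, $\mathcal A\mathcal B\subset\mathcal B$.

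Ingham's theorem \cite{I} states that if $\epsilon(s)$ decreases to zero and $\int_1^\infty\epsilon(s)s^{-1}ds<\infty$, then there are nonzero functions with arbitrarily small support whose Fourier transforms are $O(e^{-|s|\epsilon(|s|)})$. It provides a function $\chi(z)=\int e^{2izs}k_0(s)ds$, supported in $[-\frac12,\frac12]$, with $\chi(0)=1$ and $k_0=O(e^{-4\omega(|s|)})$. The function
$$\iota(z)=\frac{1-\chi(z)}{z}=-2i\int k_0(s)\int_0^se^{2izs'}ds'\,ds$$
belongs to $\mathcal A$ and equals $1/z$ on $[1,2]$. For small $\varepsilon>0$ we put
$$\rho(z)=\varepsilon\chi(z-\tfrac32)\iota(z),\qquad \varrho=\rho\,e^{-2i\theta}.$$

Let $\cC f(z)=\frac1{2\pi i}\int_\R\frac{f(s)}{s-z}ds$. Its boundary values $\cC_\pm$ have norm one on $L^2(\R)$. If $|\rho|\le\frac14$, the system
\begin{equation}\label{BC}
A_+=1+\cC_+(z\bar\varrho B_-),\qquad B_-=\cC_-(\varrho A_+)
\end{equation}
is solved by a Neumann series, and
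\begin{equation}\label{small}
\|A_+-1\|_{L^2}+\|B_-\|_{L^2}\le C\|\cC_-\varrho\|_{L^2}.
\end{equation}
Every derivative of $\varrho$ in $(x,t)$ is bounded and supported in $[1,2]$. So the derivatives of $A_+$ and $B_-$ are bounded in $L^2$, uniformly in $(x,t)$.

The functions $A=1+\cC(z\bar\varrho B_-)$ and $B=\cC(\varrho A_+)$ have the jumps $A_+-A_-=z\bar\varrho B_-$ and $B_+-B_-=\varrho A_+$. Hence
$$\Psi=\begin{pmatrix}\overline{A(0)}&0\\0&A(0)\end{pmatrix}\begin{pmatrix}A&\lambda B\\-\lambda B^*&A^*\end{pmatrix}\quad\text{satisfies}\quad
\Psi_+=\Psi_-\begin{pmatrix}1&\lambda\varrho\\\lambda\bar\varrho&1+z|\rho|^2\end{pmatrix},$$
where the subscripts refer to $\pm\im z>0$. The function $AA^*+zBB^*$ has no jump and tends to $1$ at infinity, so it equals $1$. Thus $|A(0)|=1$, $\det\Psi=1$, and
$$\Psi=I+\lambda U+O(\lambda^2),\qquad u:=\overline{A(0)}B(0).$$
The function $u$ is smooth, and all its derivatives are bounded.

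We now repeat the Liouville argument of \cite{L}. The jump of $\psi=\Psi e^{-i\theta\sigma_3}$ is independent of $(x,t)$, so
$$\psi_x\psi^{-1}=\Psi_x\Psi^{-1}-iz\Psi\sigma_3\Psi^{-1},\qquad \psi_t\psi^{-1}=\Psi_t\Psi^{-1}-\frac{i}{4z}\Psi\sigma_3\Psi^{-1}$$
have no jumps. At infinity $\Psi$ is regular and diagonal, so these matrices are $-iz\sigma_3+O(\lambda)$ and $O(1)$, respectively. At the origin,
$$\Psi\sigma_3\Psi^{-1}=\sigma_3-2\lambda\sigma_3U+2\lambda^2\sigma_3U^2+O(\lambda^3).$$
Hence they equal $X_u$ and $T_u$, and $u$ solves (\ref{FL}).

Next we estimate $u$. By (\ref{small}),
\begin{equation}\label{uest}
|u|=|B(0)|\le\frac1{2\pi}\Bigl|\int\varrho\,\frac{dz}{z}\Bigr|+C\|\cC_-\varrho\|_{L^2}.
\end{equation}
The functions $\rho e^{-it/(2z)}=\rho e^{-it\iota/2}$ and $\iota\rho e^{-it\iota/2}$ lie in $\mathcal B$, with bounds locally uniform in $t$. So the first term in (\ref{uest}) is $O(e^{-2\omega(|x|)})$. If $k$ is the density of $\rho e^{-it/(2z)}$, Plancherel's theorem gives $\|\cC_-\varrho\|_{L^2}=\sqrt\pi\,\|k\|_{L^2(-\infty,x)}$. Therefore $u=O(e^{-\omega(|x|)})$ as $x\to-\infty$.

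For $x\to+\infty$, let $\delta=\exp\cC\log(1+z|\rho|^2)$. Then $\delta^*=1/\delta$ and $|\delta(0)|=|\delta_+\delta_-|=1$. The functions $\tilde A=A\delta$ and $\tilde B=B/\delta$ have the jumps
$$\tilde A_+-\tilde A_-=z\overline{\tilde\varrho}\,\tilde B_+,\qquad \tilde B_+-\tilde B_-=\tilde\varrho\tilde A_-,\qquad \tilde\varrho=\frac{\varrho}{\delta_+\delta_-}.$$
They therefore solve (\ref{BC}) with $\tilde\varrho$ in place of $\varrho$ and the subscripts $\pm$ interchanged. For small $\varepsilon$, the power series of
$$\log(1+z|\rho|^2)=\log\bigl(1+\varepsilon^2|\chi(z-\tfrac32)|^2\iota\bigr)$$
converges in $\mathcal A$, and the corresponding measure is absolutely continuous. Up to sign, $\cC_\pm$ restrict this measure to half-lines. Hence $(\delta_+\delta_-)^{-1}\in\mathcal A$, and the preceding estimate gives $u=O(e^{-\omega(|x|)})$ as $x\to+\infty$. By Landau's inequality $u_x(\cdot,t)\in L^1$, so $u$ is a decaying solution.

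For fixed $z$ with $\im z>0$, the same estimates and the Riemann--Lebesgue lemma show that $\Psi\to I$ as $x\to-\infty$, and that $\Psi\to\operatorname{diag}(\delta(0)/\delta,\delta/\delta(0))$ as $x\to+\infty$. Thus $a=\det(j_-,j_+)=\delta(0)/\delta$, and $|a|=(1+z|\rho|^2)^{-1/2}\not\equiv1$ for real $z$. On the other hand, Lemma \ref{sol} and the proof of Theorem \ref{solthm} show that $|a|\equiv1$ for every $N$-soliton, as for $u=0$. This establishes that (\ref{div}) is necessary.

\begin{proposition}\label{sharp}
If $\omega$ is a regular weight for which (\ref{div}) fails, then (\ref{FL}) has a smooth decaying solution on $\R^2$ that is $O(e^{-\omega(|x|)})$ at every time and is neither zero nor an $N$-soliton.
\end{proposition}

\section{Conclusions}
The dressing method of \cite{L}, extended to general rational matrices, produces all solutions of (\ref{FL}) that are localized over a periodic or decaying seed in the sense of Theorem \ref{main}. For the zero seed the borderline is exact. Decay like $e^{-|x|/\log|x|}$ at two times forces a nonzero solution to be an $N$-soliton, whereas decay like $e^{-|x|/\log^{1+\epsilon}|x|}$ at all times does not. The proofs rest on the pole of the $t$-part at $\lambda=0$, so they do not apply to the derivative NLS equation, although it shares the $x$-part.

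Two questions are left open. We have not shown that the threshold $\kappa_*$ is optimal when it is positive, and we have not determined for which decaying seeds two times suffice.

\end{document}
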